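\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb,enumerate,natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}

\newcommand{\ev}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Inference with the fewest clusters]{Distribution-free inference on treatment effects\\ with the fewest possible clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I determine how few clusters suffice for distribution-free inference on a treatment effect that is identified across clusters. The $p$-value of a placebo (permutation) test is never below the reciprocal of the number of possible assignments. I show that this is not the limit when clusters are independent, and I find the limit exactly for all numbers of treated and untreated clusters. It is attained by a test that rejects if the gap between the two groups exceeds the range of each group. With $m$ clusters per group, its two-sided size over all iid distributions is $2/(4^m-2)$, and the same bound holds for outcomes in any separable metric space. Three treated and three untreated clusters therefore give a two-sided $3.2\%$ test and a bounded $96.8\%$ confidence interval, and no consistent test has smaller size. With at least two clusters per group, the limit does not change if arbitrary iid shocks are combined with symmetric unimodal noise whose unknown scale differs freely across clusters, provided the gap is compared to a larger multiple of the range. Six clusters then suffice for a two-sided $5\%$ test, where sign-change tests need twelve. The results also give the exact worst-case far tail of Student's two-sample statistic.
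\end{abstract}

\maketitle

\section{Introduction}

Many policies and experiments are implemented in only a handful of states, villages, or laboratory sessions. All units in such a cluster share a treatment status and are exposed to common shocks. The data then reduce to one estimate per cluster, and $q_1$ treated estimates have to be compared to $q_0$ untreated ones. Nothing forces these few numbers to be normally distributed, because a shock to an entire cluster does not average out as the cluster grows. Nor do they have to be equally precise. This paper asks how small $q_1$ and $q_0$ can be before valid inference becomes impossible, and gives an exact answer.

The natural benchmark is the placebo test of \citet{fisher1935}, which \citet{hagemann2019} develops for this setting. For a fixed number $q=q_1+q_0$ of clusters, he proves validity when the estimates are asymptotically iid and shows that the test has no power at levels below $1/\binom{q}{q_1}$. With three clusters per group, the smallest attainable $p$-value is $.05$ for a one-sided and $.10$ for a two-sided test. Every permutation or rank test faces the same floor, and it is commonly regarded as the price of not assuming a distribution.

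I show that the floor can be lowered. If the estimates are iid, then the probability that the gap between the two groups exceeds the range of both groups is at most
\begin{equation}\label{eq:intro}
\sup_{0<p<1}\frac{p^{q_1}(1-p)^{q_0}+p^{q_0}(1-p)^{q_1}}{1-p^q-(1-p)^q},
\end{equation}
whatever their distribution. This number is $1/31$ for three clusters per group. It is also the end of the road: no two-sided test whose power approaches one for large effects can have a smaller size. The one-sided limit has the same form with one term in the numerator. The proof merges the two closest support points of the distribution, one pair at a time. It uses nothing about the real line and covers vector-valued and functional outcomes.

I then allow for heterogeneity. Each estimate is the sum of an iid shock of arbitrary form and symmetric unimodal noise whose scale is unknown and can depend on the cluster and its treatment status. This model contains the iid and the heterogeneous normal models of the fixed-$q$ literature as special cases. With at least two clusters per group, the limit is still \eqref{eq:intro}. It is attained by comparing the gap to an explicit multiple of the range. The multiple I obtain has the right order as a function of $q_1$ and $q_0$ but is large, so this part of the paper is mainly about what is possible. I also show that no choice of statistic can make an exact placebo test work at these levels.

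Existing methods give up one part of the model or need more clusters. The $t$ test of \citet{ibragimovmueller2016} handles arbitrary variances but relies on normality, and \citet{donaldlang2007} assume normal shocks. \citet{conleytaber2011} and \citet{fermanpinto2019} permit non-normal shocks but need many untreated clusters. The sign-change test of \citet{canayetal2017}, applied to pairs of clusters, is valid in the full model. Its smallest one-sided level is $2^{-\min\{q_1,q_0\}}$, which is also the level that \citet{hagemann2023} obtains for the most conservative placebo test under heterogeneous scales. In balanced designs, the limit found here is of the order of the square of that number. See \citet{alvarezetal2025} for a survey.

That independence can yield smaller $p$-values than exchangeability goes back to \citet{barnard1945}. For binary outcomes and three observations per group, his test gives $1/64$ where Fisher's gives $1/20$. \citet{vovk2025} uses the same phenomenon to improve conformal predictors, through binary summaries of the data. A threshold that is fixed in advance does not give a bounded interval for a shift, however, and the difficulty here is that the data decide where and on what scale the groups separate. For balanced and nearly balanced groups, the ratio in \eqref{eq:intro} appears in the work of \citet{czabarkaetal2017} on counting subtrees of binary trees. Their recursion corresponds to the special case of my inequality in which the metric is an ultrametric. My lower bound adapts the iterated construction of \citet{pippengergolumbic1975}, and the merging step is inspired by the weight-shifting argument of \citet{motzkinstraus1965}. I am not aware of earlier versions of the inequality for general distributions or of the resulting limits on inference.

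Section~\ref{s:alg} describes the test. Section~\ref{s:theory} states the assumptions and the main results. Section~\ref{s:examples} applies them to standard designs and Section~\ref{s:num} gives numerical comparisons. Section~\ref{s:conc} concludes. Auxiliary lemmas and all proofs are in the appendix.

Throughout, $1_q$ is a vector of ones, $q_*=\min\{q_1,q_0\}$, $\diam x=\max_kx_k-\min_kx_k$, and $F^q$ is the law of $q$ independent draws from $F$. The index $s=1$ refers to one-sided and $s=2$ to two-sided tests.

\section{Separation inference with very few clusters}\label{s:alg}

Clusters $1\le k\le q_1$ are treated and clusters $q_1<k\le q$ are not. I call these the two groups. Let $D\in\{0,1\}^q$ be the vector of treatment indicators. Each cluster supplies one estimate, and the vector of estimates is
\begin{equation}\label{eq:model}
X=\theta 1_q+\beta D+Z,
\end{equation}
where $\theta$ is a nuisance parameter, $\beta$ is the treatment effect, and $Z$ is a vector of errors. The hypothesis $H_0\colon\beta=0$ is tested against $\beta>0$ if $s=1$ and against $\beta\ne0$ if $s=2$.

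\begin{example}[Difference in differences]\label{ex:did}
Individual $i$ in state $k$ and year $t$ has outcome
\[
Y_{i,t,k}=\zeta_k+\tau_t+\beta D_k1\{t>t_0\}+\xi_{t,k}+\varepsilon_{i,t,k},
\]
with state and year effects $\zeta_k$ and $\tau_t$ and a state-year shock $\xi_{t,k}$. Average the outcomes within each state-year and let $X_k$ be the mean of these averages after $t_0$ minus their mean up to $t_0$. Then \eqref{eq:model} holds with $Z_k=\eta_k+e_k$, where $\eta_k$ comes from the shocks and $e_k$ from the individual errors. Only $e_k$ shrinks as more individuals are sampled.
\end{example}

Define the one-sided and two-sided gaps
\[
G_1(x)=\min_{k\le q_1}x_k-\max_{k>q_1}x_k,\qquad G_2(x)=\max\{G_1(x),G_1(-x)\},
\]
and let $R(x)$ be the larger of the two within-group ranges. The rejection regions in this paper are
\[
A_K=\{x\in\R^q: G_s(x)>K R(x)\}.
\]
To describe their size, put $h_1(a,b)=a^{q_1}b^{q_0}$, $h_2(a,b)=h_1(a,b)+h_1(b,a)$, and
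\begin{equation}\label{eq:kappa}
\kappa_s=\kappa_s(q_1,q_0)=\sup_{0<p<1}\frac{h_s(p,1-p)}{1-p^q-(1-p)^q}.
\end{equation}
Suppose each cluster tosses a coin with bias $p$, and all coins are tossed again until they are not all equal. The ratio in \eqref{eq:kappa} is the probability that the result is $D$ (for $s=1$) or one of $D$ and $1_q-D$ (for $s=2$). The denominator equals $\sum_{l=1}^{q-1}\binom ql p^l(1-p)^{q-l}$. Keeping only the term $l=q_1$ or $l=q_0$ shows
\begin{equation}\label{eq:kbound}
\kappa_s\le s\Big/\binom q{q_1}.
\end{equation}
If $q_*\ge2$, the ratio vanishes as $p$ approaches $0$ or $1$, so the supremum is attained and \eqref{eq:kbound} is strict. If $q_1=q_0=m$, the inequality of arithmetic and geometric means applied to the terms $l$ and $q-l$ shows that $p=1/2$ is optimal. Hence
\[
\kappa_s(m,m)=\frac{s}{4^m-2}.
\]

Let $\hat p_1(x)$ be the share of the $\binom q{q_1}$ placebo assignments whose difference of means is at least as large as the observed one, and let $\hat p_2(x)=\min\{1,2\hat p_1(x),2\hat p_1(-x)\}$. The following procedure is designed for iid errors.

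\begin{algorithm}[Separation test]\label{al:sep}\leavevmode
\begin{enumerate}[(i)]
\item Compute the gap $G_s(X)$ and the range $R(X)$.
\item If $G_s(X)>R(X)$, report the $p$-value $\kappa_s$.
\item Otherwise, report the placebo $p$-value $\hat p_s(X)$.
\end{enumerate}
\end{algorithm}

\begin{remarks}
(i)~On $A_1$, the placebo $p$-value takes its smallest possible value $s/\binom q{q_1}$. At levels $\alpha\ge s/\binom q{q_1}$, the algorithm therefore agrees with the placebo test. At smaller levels it rejects only if $X\in A_1$ and $\alpha\ge\kappa_s$. Theorem~\ref{t:iid} below thus implies that it delivers a valid $p$-value, and this $p$-value is never larger than $\hat p_s$.

(ii)~Inverting the two-sided test with region $A_K$ gives the interval
\begin{equation}\label{eq:ci}
\bigl[\,G_1(X)-KR(X),\ -G_1(-X)+KR(X)\,\bigr].
\end{equation}
It misses $\beta$ exactly when $Z\in A_K$. For $K=1$ it extends from the smallest to the largest difference between a treated and an untreated estimate, plus $R(X)$ on either side.

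(iii)~The test with region $A_K$ rejects whenever $\beta>(K+1)\diam Z$, and the two-sided version does so whenever $|\beta|>(K+1)\diam Z$. Its power converges to one as the effect grows, uniformly in $\theta$.

(iv)~The improvement uses independence. If the clusters are fixed and only the assignment is random, a sample that splits into two tight groups of sizes $q_1$ and $q_0$ matches the assignment with probability at least $1/\binom q{q_1}$. The point is that independent sampling cannot be relied on to produce such a split.
\end{remarks}

\section{Assumptions and exact limits}\label{s:theory}

I consider two sets of conditions on the errors in \eqref{eq:model}. Neither requires moments, and neither restricts the shape of the distribution $F$.

\begin{assumption}\label{as:iid}
The errors $Z_1,\dots,Z_q$ are iid with unknown distribution $F$.
\end{assumption}

\begin{assumption}\label{as:het}
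The errors are $Z_k=\eta_k+V_kU_k$, where the shocks $\eta_1,\dots,\eta_q$ are iid with unknown distribution $F$, the variables $U_1,\dots,U_q$ are iid uniform on $[-1,1]$, the scales $V_1,\dots,V_q\ge0$ have an arbitrary joint distribution, and the vectors $\eta$, $U$, and $V$ are independent.
\end{assumption}

By Khinchin's theorem, a distribution is symmetric and unimodal about zero if and only if it is the law of such a product $V_kU_k$ \citep[Chapter~1]{dharmadhikari1988}. Assumption~\ref{as:het} therefore allows each cluster to have its own normal, Laplace, or Student noise distribution, or no noise at all.

The first result is the basic inequality. For a separable metric space $(\mathcal X,d)$, let $S$ be the set of $x\in\mathcal X^q$ such that
\[
d(x_k,x_l)<d(x_k,x_j)\quad\text{for all $k$, all $l$ in the group of $k$, and all $j$ in the other group.}
\]
In words, the nearest neighbors of each cluster are precisely the members of its own group. On the real line, $S=\{G_2>R\}$.

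\begin{theorem}\label{t:iid}\leavevmode
\begin{enumerate}[\upshape (i)]
\item If $X_1,\dots,X_q$ are iid with values in $\mathcal X$, then $P(X\in S)\le\kappa_2$.
\item Under Assumption~\ref{as:iid}, $\sup_FP(Z\in A_K)=\kappa_s$ for every $K\ge1$.
\item Under Assumption~\ref{as:iid} with $q_*\ge2$, $\sup_FP(Z\in A_K)>\kappa_s$ for every $0\le K<1$.
\end{enumerate}
\end{theorem}

Both constants in the test are therefore the best possible. Asking for a larger gap does not reduce the size, and accepting a smaller gap increases it. The least favorable distributions resemble Cantor distributions. They consist of two distant parts with weights $p$ and $1-p$, each of which is again of this form.

The next result shows that heterogeneous noise has no effect on the size once $K$ is large enough.

\begin{theorem}\label{t:het}
Let $K\ge41$ and take the supremum over all distributions allowed by Assumption~\ref{as:het}. Then
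\[
\max\Bigl\{\kappa_s,\ \frac s2(2K+2)^{1-q_*}\Bigr\}\le\sup P(Z\in A_K)\le\max\Bigl\{\kappa_s,\ \frac s2(K/8)^{1-q_*}\Bigr\}.
\]
In particular, if $q_*\ge2$, the size is exactly $\kappa_s$ for all
\[
K\ge K_0:=\max\bigl\{41,\ 8\,(s/(2\kappa_s))^{1/(q_*-1)}\bigr\}.
\]
\end{theorem}

\begin{remark}
The two terms inside each maximum correspond to the two sources of error, and the size is governed by the larger of them rather than by their sum. The lower bound holds for every $K\ge1$, so $K_0$ can be improved by at most an absolute factor. In balanced designs, $K=56$ suffices for $m=2$, $K=45$ for $m=3$, and $K=41$ for all $m\ge4$. I have not optimized these constants.
\end{remark}

I now turn to arbitrary tests, that is, measurable functions $\varphi\colon\R^q\to[0,1]$. Given one of the two assumptions, $\varphi$ has level $\alpha$ if $\ev\varphi(\theta1_q+Z)\le\alpha$ for every $\theta$ and every permitted law of $Z$. Its \emph{limiting power} is
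\begin{equation}\label{eq:limpower}
\inf_{\text{law of }Z}\ \liminf_{\beta}\ \inf_{\theta\in\R}\ \ev\varphi(\theta1_q+\beta D+Z),
\end{equation}
where $\beta\to\infty$ if $s=1$ and $|\beta|\to\infty$ if $s=2$. The test is \emph{consistent} if this number is one. The infimum over $\theta$ is redundant for location-invariant tests. A confidence interval $C$ is \emph{equivariant} if $C(x+\theta1_q+\beta D)=C(x)+\beta$ for all $x$, $\theta$, and $\beta$.

\begin{theorem}\label{t:limit}
Suppose Assumption~\ref{as:iid} holds, or Assumption~\ref{as:het} holds and $q_*\ge2$. For every $\alpha\in(0,1)$,
\begin{enumerate}[\upshape (i)]
\item the largest limiting power among all level-$\alpha$ tests is $\min\{1,\alpha/\kappa_s\}$,
\item a consistent level-$\alpha$ test exists if and only if $\alpha\ge\kappa_s$, and
\item a bounded equivariant confidence interval with coverage at least $1-\alpha$ exists if and only if $\alpha\ge\kappa_2$.
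\end{enumerate}
\end{theorem}

\begin{remarks}
(i)~The impossibility statements use only finite mixtures of normal distributions, so they do not stem from atoms or heavy tails. They apply to any procedure based on $X$. For instance, with two clusters per group, every consistent two-sided test has size at least $1/7$.

(ii)~The restriction $q_*\ge2$ is needed. With a single treated cluster, $\kappa_1=1/q$ and the placebo bound is sharp under Assumption~\ref{as:iid}. Under Assumption~\ref{as:het}, the noise in that cluster can imitate any effect. Letting its scale diverge shows that a consistent test has size at least $s/2$, which Theorem~\ref{t:het} attains.
\end{remarks}

How Student's test behaves in non-normal populations is an old question; see \citet{hotelling1961}. Theorem~\ref{t:iid} settles the worst case in the far tail of the two-sample statistic. Let $T(x)$ be the difference of the group means, $W(x)$ the total within-group sum of squares, $\omega=1/q_1+1/q_0$, and $t=T/\sqrt{\omega W/(q-2)}$. Use the conventions $0/0=0$ and $a/0=\pm\infty$ according to the sign of $a\ne0$.

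\begin{corollary}\label{c:student}
Suppose Assumption~\ref{as:iid} holds and $q_*\ge2$. For every $c\ge\sqrt{(q-2)(6/\omega-1)}$,
\[
\sup_FP\bigl(t(Z)>c\bigr)=\kappa_1\qquad\text{and}\qquad\sup_FP\bigl(|t(Z)|>c\bigr)=\kappa_2 .
\]
\end{corollary}

With three observations per group, the rule $|t|>\sqrt{32}\approx5.66$ is thus a distribution-free test of size $1/31$, and no larger critical value has smaller size.

One might hope to handle heterogeneity within the placebo framework by choosing a better statistic. The following result shows that this cannot work at small levels. Call $\varphi$ an \emph{exact placebo test} of level $\alpha$ if its average over all permutations of $x$ equals $\alpha$ for almost every $x$. This covers the randomized placebo test based on any statistic, studentized or not. It does not cover placebo tests run at a reduced level.

\begin{proposition}\label{p:placebo}
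Suppose an exact placebo test of level $\alpha$ also has level $\alpha$ whenever $Z_1,\dots,Z_q$ are independent centered normal variables with arbitrary positive variances. Then its power in that model never exceeds $\alpha2^{q_*}$. If the test is invariant to location shifts and to $x\mapsto-x$, its power never exceeds $\alpha2^{q_*-1}$.
\end{proposition}

With three clusters per group, the power of such a $5\%$ test is at most $40\%$, or $20\%$ in the symmetric two-sided case, no matter how large the effect is.

Finally, the results carry over to estimates that satisfy the assumptions only in the limit. This is the fixed-$q$ framework of \citet{hagemann2019}, with a larger class of limit distributions.

\begin{corollary}\label{c:asy}
Let $\nu_n\to\infty$ and suppose $\nu_n(\hat\theta_n-\theta1_q-\beta D)$ converges in distribution to $Z$. Suppose either that $Z$ satisfies Assumption~\ref{as:iid} with continuous $F$ and $K\ge1$, or that $Z$ satisfies Assumption~\ref{as:het} with continuous marginals, $q_*\ge2$, and $K\ge K_0$. Then
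\begin{enumerate}[\upshape (i)]
\item $\lim_{n}P(\hat\theta_n\in A_K)\le\kappa_s$ if $\beta=0$, and
\item $P(\hat\theta_n\in A_K)\to1$ if $\beta>0$, or if $s=2$ and $\beta\ne0$.
\end{enumerate}
\end{corollary}

\section{Examples}\label{s:examples}

\begin{example}[Clusters sampled from a common population]
Suppose entire clusters are drawn independently from one population and treatment is assigned independently of them. A draw includes the size of the cluster, its covariates, and its untreated outcomes. Apply the same estimator to each cluster, such as the intercept of a least squares, quantile, or probit regression. If treatment has no effect, the $q$ estimates are iid and Algorithm~\ref{al:sep} is valid in finite samples. The clusters can be small and the dependence within them is unrestricted.
\end{example}

\begin{example}[Difference in differences, continued]
In Example~\ref{ex:did}, let the paths $(\xi_{t,k})_t$ be iid across states, with arbitrary serial dependence. Let the individual errors be centered, jointly normal, independent across states, and independent of the shocks. Their covariance matrix and the number of individuals may differ from state to state. Then the $\eta_k$ are iid and the $e_k$ are independent normal variables with unrestricted variances, so Assumption~\ref{as:het} holds. Independent normal deviations of the state-level treatment effects from $\beta$ can be absorbed into $e_k$. If the individual errors are not normal but $\eta_k$ and $e_k$ are of comparable order and the $e_k$ obey a central limit theorem, Corollary~\ref{c:asy} applies.
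\end{example}

\begin{example}[Many outcomes]
Suppose each cluster supplies a vector of estimates, such as an event-study path, and \eqref{eq:model} holds with $\theta$, $\beta$, and iid errors $Z_k$ in a separable normed space. By Theorem~\ref{t:iid}(i), rejecting if $X\in S$ is a joint test of $\beta=0$ at level $\kappa_2$ in any dimension. The triangle inequality shows that it rejects whenever $\|\beta\|>2\max_{k,l}\|Z_k-Z_l\|$. No covariance matrix has to be estimated.
\end{example}

\section{Numerical results}\label{s:num}

Table~\ref{tab} compares $\kappa_s$ to the smallest levels at which two other distribution-free methods can reject. All entries are evaluated from formulas. The one-sided placebo entry is $1/\binom q{q_1}$. The two-sided entry is based on the absolute difference of means, which is more favorable to the placebo test than $\hat p_2$ when $q_1\ne q_0$. The sign-change entry is $s2^{-q_*}$. The placebo column applies under Assumption~\ref{as:iid} and the other two columns apply under either assumption.

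\begin{table}[ht]
\caption{Smallest attainable significance levels.}\label{tab}
\begin{tabular}{ccccccccc}
\hline
&&\multicolumn{3}{c}{one-sided}&&\multicolumn{3}{c}{two-sided}\\
\cline{3-5}\cline{7-9}
$(q_1,q_0)$&&sign change&placebo&$\kappa_1$&&sign change&placebo&$\kappa_2$\\
\hline
$(2,2)$&&.250&.167&.071&&.500&.333&.143\\
$(2,3)$&&.250&.100&.038&&.500&.100&.067\\
$(2,4)$&&.250&.067&.025&&.500&.067&.032\\
$(3,3)$&&.125&.050&.016&&.250&.100&.032\\
$(3,4)$&&.125&.029&.0086&&.250&.029&.016\\
$(4,4)$&&.063&.014&.0039&&.125&.029&.0079\\
$(5,5)$&&.031&.0040&.0010&&.063&.0079&.0020\\
$(6,6)$&&.016&.0011&.0002&&.031&.0022&.0005\\
\hline
\end{tabular}
\end{table}

At the $5\%$ level, five clusters in total are necessary and sufficient for a consistent one-sided test and six for a consistent two-sided test. Placebo tests need six and seven clusters under Assumption~\ref{as:iid}. Sign-change tests need ten and twelve.

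\begin{example}[Three clusters per group]
The distribution-free interval is not much longer than intervals that assume normality. Let $a$ and $b$ be the two ranges. For $K=1$, the length of \eqref{eq:ci} is $2(a+b)+|a-b|$. If the errors are standard normal, then $\ev a=3/\sqrt\pi$ and $\ev a^2=2+3\sqrt3/\pi$. The Cauchy--Schwarz inequality then bounds the expected length by $8.03$. At the same confidence level of $30/31$, the expected length is $8.34$ for the interval of \citet{ibragimovmueller2016} and $4.94$ for Student's interval.

A small increase in $K$ also protects against heterogeneous normal errors. We have $|T|\ge G_2+(a+b)/3$ if $G_2>0$, and $W\le2(a^2+b^2)/3$. On $A_{1.4}$ this gives
\[
|t|\ge\frac{4.2\max\{a,b\}+a+b}{\sqrt{a^2+b^2}}\ge\frac{6.2}{\sqrt2}>4.31 .
\]
\citet[Theorem~1]{ibragimovmueller2016} show that, for independent normal observations with a common mean and arbitrary variances, $|t|$ exceeds the Student critical value $4.303$ with probability at most $5\%$. Hence $K=1.4$ gives a two-sided $5\%$ test if the errors are \emph{either} iid \emph{or} heterogeneous normal. For sums of the two kinds of error, my proof requires $K=41$.
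\end{example}

\section{Conclusion}\label{s:conc}

With independent clusters, the smallest level at which a treatment effect can be detected without distributional assumptions is $\kappa_s$ and not the reciprocal of the number of placebo assignments. A comparison of the gap between the groups to their ranges attains this level, and no consistent test improves on it. With two or more clusters per group, the limit survives arbitrary differences in the scale of symmetric unimodal noise. The smallest multiple of the range that works under such heterogeneity remains unknown, as does the corresponding limit for designs with cluster-level covariates.

\appendix

\section{Technical results}

Call a set $A\subset\mathcal X^q$ \emph{hereditary} if $x\in A$ implies $y\in A$ whenever each $y_k$ equals $x_l$ for some $l$ in the group of $k$. The set $S$ is hereditary. On the real line, passing from $x$ to such a $y$ cannot decrease $G_s$ or increase $R$. Hence $A_1$ and $A_1\cap\{G_s\ge r\}$ are hereditary subsets of $S$.

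\begin{lemma}[Merging]\label{l:merge}
Let $A\subset S$ be hereditary and let $F$ have finite support with at least two points. Let $u\ne w$ be support points at minimal distance, with masses $a$ and $b$, and put $\lambda=a/(a+b)$. Obtain $F_u$ from $F$ by moving the mass of $w$ to $u$, and $F_w$ by moving the mass of $u$ to $w$. Let $B$ consist of the two points of $\mathcal X^q$ at which one group is identically $u$ and the other is identically $w$. Then
\[
F^q(A\setminus B)\le\lambda F_u^q(A)+(1-\lambda)F_w^q(A).
\]
\end{lemma}

The next lemma contains the upper bounds in Theorem~\ref{t:iid}. Its second part says that the bound improves if separation is required to occur on a scale of at least $r$.

\begin{lemma}\label{l:iid}
Let $(A,\kappa)=(S,\kappa_2)$, or let $\mathcal X=\R$ and $(A,\kappa)=(A_1,\kappa_s)$. For every $F$,
\begin{enumerate}[\upshape (i)]
\item $F^q(A)\le\kappa$, and
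\item if $\mathcal X=\R$ and $I$ ranges over a partition of $\R$ into intervals $[z+jr,z+(j+1)r)$, $j\in\mathbb Z$, with $r>0$, then
\[
F^q\bigl(A_1\cap\{G_s\ge r\}\bigr)\le\kappa_s\Bigl(1-\sum_IF(I)^q\Bigr).
\]
\end{enumerate}
\end{lemma}

Let $\mathcal F$ be the set of finite mixtures of normal distributions with unit variance.

\begin{lemma}\label{l:lower}
Let $\varphi$ be a test and let $\rho$ be the quantity \eqref{eq:limpower} with the outer infimum taken over iid errors with $F\in\mathcal F$. Then
\[
\sup_{F\in\mathcal F}\ \inf_{\theta\in\R}\ \ev\varphi(\theta1_q+Z)\ge\kappa_s\rho .
\]
\end{lemma}

For fixed $s$ and $K$, write $\Gamma(i,j)$ for the supremum of $P(Z\in A_K)$ under Assumption~\ref{as:het} when there are $i$ treated and $j$ untreated clusters.

\begin{lemma}[Removing the noisiest cluster]\label{l:delete}
Let $K\ge41$, $i,j\ge2$, and $\gamma\ge\kappa_s(i,j)$. If $\max\{\Gamma(i-1,j),\Gamma(i,j-1)\}\le K\gamma/8$, then $\Gamma(i,j)\le\gamma$.
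\end{lemma}

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{l:merge}]
Draw $X$ from $F^q$ and let $J=\{k:X_k\in\{u,w\}\}$. Form $X^*$ by replacing $X_k$ with $X_{\min J}$ for all $k\in J$, and put $X^*=X$ if $J$ is empty. Given a nonempty $J$ and the coordinates outside $J$, the variable $X_{\min J}$ equals $u$ with probability $\lambda$. Therefore $X^*$ has law $\lambda F_u^q+(1-\lambda)F_w^q$. It remains to show that $X\in A\setminus B$ implies $X^*\in A$.

Suppose $X\in A$ and $J$ contains indices $k$ and $j$ from different groups. Since $X\in S$, every $l$ in the group of $k$ satisfies $d(X_k,X_l)<d(X_k,X_j)\le d(u,w)$. No two distinct support points are that close, so $X_l=X_k$. In the same way, the group of $j$ is identically $X_j$. The choice $l=k$ shows $X_k\ne X_j$, and so $X\in B$. Thus, if $X\in A\setminus B$, then $J$ is contained in one group, and $X^*\in A$ by heredity.
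\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:iid}]
Suppose first that $F$ has finite support. I show by induction on the number of support points that
\begin{equation}\label{eq:atoms}
F^q(A)\le\kappa\Bigl(1-\sum_xF(\{x\})^q\Bigr).
\end{equation}
Both sides vanish if there is one support point. Otherwise use the notation of Lemma~\ref{l:merge}. In the one-sided case label the points so that $u>w$; then only one element of $B$ lies in $A$. By \eqref{eq:kappa} and homogeneity,
\[
F^q(A\cap B)\le h_s(a,b)\le\kappa\Delta,\qquad\Delta=(a+b)^q-a^q-b^q ,
\]
where $s=2$ if $A=S$. For both $F_u$ and $F_w$, the sum of the $q$-th powers of the masses is $\sum_xF(\{x\})^q+\Delta$. Lemma~\ref{l:merge} and the induction hypothesis give
\[
F^q(A\setminus B)\le\kappa\Bigl(1-\sum_xF(\{x\})^q-\Delta\Bigr).
\]
Adding the two displays proves \eqref{eq:atoms}.

For (ii), use the same induction with $A'=A_1\cap\{G_s\ge r\}$. If no two support points are at a distance less than $r$, each cell $I$ contains at most one of them and (ii) follows from \eqref{eq:atoms}. Otherwise $|u-w|<r$ and $A'\cap B$ is empty. Lemma~\ref{l:merge} and the induction hypothesis then yield
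\[
F^q(A')\le\kappa_s\Bigl(1-\sum_I\bigl[\lambda F_u(I)^q+(1-\lambda)F_w(I)^q\bigr]\Bigr).
\]
Because $F=\lambda F_u+(1-\lambda)F_w$, the term in brackets is at least $F(I)^q$ by convexity.

Finally, $\sum_IF(I)^q$ is the probability that all $q$ draws lie in one cell. Both claims are therefore of the form $\int f\,dF^q\le\kappa$ for a bounded measurable $f$ that does not depend on $F$. For general $F$, apply them to the empirical distribution $F_N$ of $N$ independent draws from $F$. The share of $q$-tuples with a repeated index vanishes as $N\to\infty$, so $\ev\int f\,dF_N^q\to\int f\,dF^q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:lower}]
For $F\in\mathcal F$, let $\psi_F(\beta)=\inf_\theta\ev\varphi(\theta1_q+\beta D+Z)$ and put $\psi^*=\sup_{F\in\mathcal F}\psi_F(0)$. Fix $p\in(0,1)$ and $\beta>0$, and let $F'=(1-p)F+pF(\cdot-\beta)\in\mathcal F$. A sample from $F'$ can be written as $Z+\beta\xi$, where $Z$ has law $F^q$ and $\xi$ is an independent vector of iid Bernoulli($p$) variables. If $\xi$ is constant, this is a shifted sample from $F$. If $\xi=D$, it is a sample with effect $\beta$. If $\xi=1_q-D$, it is a shifted sample with effect $-\beta$. Dropping all other values of $\xi$ gives
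\[
\psi^*\ge\psi_{F'}(0)\ge\bigl(p^q+(1-p)^q\bigr)\psi_F(0)+h_1(p,1-p)\psi_F(\beta)+h_1(1-p,p)\psi_F(-\beta).
\]
Discard the last term if $s=1$. Let $\beta\to\infty$ and then take the supremum over $F$ to obtain
\[
\psi^*\ge\bigl(p^q+(1-p)^q\bigr)\psi^*+h_s(p,1-p)\rho .
\]
Solve for $\psi^*$ and take the supremum over $p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:delete}]
In this proof $q=i+j$. Condition on $V=v$. If $v=0$, then Lemma~\ref{l:iid}(i) and $A_K\subset A_1$ give the bound. Otherwise use the scale invariance of $A_K$ to normalize $\max_kv_k=1$. Let $k$ be a cluster with $v_k=1$ and let $l\ne k$ be in the same group. Every coordinate of $Z-\eta$ is at most one in absolute value, so
\begin{equation}\label{eq:perturb}
|G_s(Z)-G_s(\eta)|\le2\quad\text{and}\quad|R(Z)-R(\eta)|\le2.
\end{equation}
Given $\eta$ and all $U_{k'}$ with $k'\ne k$, the variable $Z_k$ has density at most $1/2$. Conditionally on these variables,
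\begin{equation}\label{eq:anti}
|Z_k-Z_l|<\delta\quad\text{has probability at most }\min\{1,\delta\}.
\end{equation}
For $r>0$, partition $\R$ into intervals of length $r$ whose offset is uniformly distributed and independent of everything else. The probability that all $q$ shocks fall into one cell is
\[
c(r)=\ev\sum_IF(I)^q=\ev\max\{0,1-\diam(\eta)/r\}.
\]
I split the event $\{Z\in A_K\}$ according to whether the shocks are separated.

\emph{Separated shocks.} On $\{Z\in A_K\}$ we have $|Z_k-Z_l|<G_s(Z)/K\le(G_s(\eta)+2)/K$. By \eqref{eq:anti},
\begin{align*}
P(Z\in A_K,\eta\in A_1)&\le\ev\,1\{\eta\in A_1\}\min\Bigl\{1,\frac{G_s(\eta)+2}K\Bigr\}\\
&=\frac1K\int_{-2}^{K-2}P\bigl(\eta\in A_1,G_s(\eta)\ge r\bigr)\,dr .
\end{align*}
The integrand is at most $\gamma$ by Lemma~\ref{l:iid}(i). For $r>0$ it is at most $\gamma(1-c(r))$, by Lemma~\ref{l:iid}(ii) averaged over the offset. Hence
\begin{equation}\label{eq:first}
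P(Z\in A_K,\eta\in A_1)\le\gamma-\frac\gamma K\int_0^{K-2}c(r)\,dr .
\end{equation}

\emph{Shocks that are not separated.} Suppose $Z\in A_K$ and $G_s(\eta)\le R(\eta)$. By \eqref{eq:perturb},
\[
G_s(Z)\le R(Z)+4<G_s(Z)/K+4 .
\]
Thus $G_s(Z)<4K/(K-1)\le4.1$ and $R(Z)<4.1/K\le0.1$. It follows that $\diam\eta\le G_s(Z)+2R(Z)+2<6.3$. Let $Z^-$ be $Z$ without coordinate $k$. Removing a coordinate cannot decrease the gap or increase the range, so $Z^-$ lies in the region $A_K^-$ for the reduced group sizes. The event
\[
H=\{Z^-\in A_K^-,\ \diam\eta\le6.3\}
\]
does not involve $U_k$. By \eqref{eq:anti},
\begin{equation}\label{eq:second}
P(Z\in A_K,\eta\notin A_1)\le\frac{4.1}KP(H).
\end{equation}

\emph{Comparison of the two parts.} Let $r>6.3$. On $H$, all shocks fall into one cell of the random partition with conditional probability at least $1-6.3/r$. Given the partition and given that all shocks lie in the cell $I$, they are iid from $F(\cdot\mid I)$ and independent of the noise. Under this conditional law, $Z^-$ satisfies Assumption~\ref{as:het} and lies in $A_K^-$ with probability at most $K\gamma/8$. Consequently
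\[
(1-6.3/r)P(H)\le(K\gamma/8)\,c(r).
\]
Insert this into \eqref{eq:first} and add \eqref{eq:second} to get
\[
P(Z\in A_K)\le\gamma-\frac{P(H)}{K^2}\bigl(8\Lambda(K)-4.1K\bigr),\qquad\Lambda(K)=\int_{6.3}^{K-2}\Bigl(1-\frac{6.3}r\Bigr)dr .
\]
We have $\Lambda(41)=32.7-6.3\log(39/6.3)>21.2$, so $8\Lambda(41)>169>4.1\times41$. For $K\ge41$, the derivative of $8\Lambda$ is at least $8(1-6.3/39)>4.1$. The term in parentheses is therefore positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iid}]
Part (i) and the upper bound in (ii) follow from Lemma~\ref{l:iid}(i). The test $1\{x\in A_K\}$ is location invariant and consistent, so Lemma~\ref{l:lower} gives the lower bound in (ii).

For (iii), let $p\in(0,1)$ attain the supremum in \eqref{eq:kappa} and write $h=h_s$ and $\kappa=\kappa_s$. The function $\kappa((a+b)^q-a^q-b^q)-h(a,b)$ is nonnegative on $(0,\infty)^2$ and vanishes at $(p,1-p)$. Its gradient vanishes there too, which gives
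\begin{equation}\label{eq:foc}
(\partial_ah+\partial_bh)(p,1-p)=\kappa q\bigl(2-p^{q-1}-(1-p)^{q-1}\bigr).
\end{equation}
By (ii), truncation, and rescaling, for every $\delta>0$ there is a distribution $F_\delta$ on $[0,\delta]$ with $F_\delta^q(A_1)\ge\kappa-\delta$. For $\epsilon\in(0,1)$ put $a=(1-\epsilon)p$ and $b=(1-\epsilon)(1-p)$. Let $F$ give weight $b$ to $F_\delta$, weight $a$ to $F_\delta(\cdot-1)$, and weight $\epsilon$ to the point $1/2$.

Suppose one group comes entirely from one of the two copies of $F_\delta$, and the other group comes from the second copy and the point $1/2$. Then $G_2\ge1/2-\delta$ and $R\le1/2+\delta$. Since $K<1$, the sample lies in $A_K$ for small $\delta$, provided that the treated group is the upper one if $s=1$. By inclusion and exclusion, these samples have probability $h(a+\epsilon,b)+h(a,b+\epsilon)-h(a,b)$. Samples drawn entirely from one copy contribute at least $(\kappa-\delta)(a^q+b^q)$ in addition. Let $\delta\to0$ and use \eqref{eq:foc} to conclude
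\begin{align*}
\sup_FP(Z\in A_K)&\ge\kappa(a^q+b^q)+h(a+\epsilon,b)+h(a,b+\epsilon)-h(a,b)\\
&=\kappa(1-\epsilon)^q+\epsilon(\partial_ah+\partial_bh)(p,1-p)+O(\epsilon^2)\\
&=\kappa+\epsilon\kappa q\bigl(1-p^{q-1}-(1-p)^{q-1}\bigr)+O(\epsilon^2).
\end{align*}
This exceeds $\kappa$ for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:het}]
The lower bound $\kappa_s$ follows from Theorem~\ref{t:iid}(ii). For the other lower bound, let all shocks be zero, let $V_k=1$ in a group of size $q_*$, and let $V_k=0$ in the other group. The $q_*$ noisy estimates all have a given sign with probability $2^{-q_*}$. Given this, $G_2>KR$ holds if and only if each of their absolute values exceeds $K/(K+1)$ times the largest one. That event has probability $(K+1)^{1-q_*}$. There are $s$ admissible signs, which gives the stated bound.

For the upper bound, put $L=K/8$ and
\[
\alpha=\max\{\kappa_s(q_1,q_0),(s/2)L^{1-q_*}\},\qquad\gamma(i,j)=\alpha L^{q-i-j}
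\]
for $(i,j)\in[1,q_1]\times[1,q_0]$. If $i=1$ or $j=1$, then $\gamma(i,j)\ge\alpha L^{q_*-1}\ge s/2$.

I first show $\gamma(i,j)\ge\kappa_s(i,j)$. Fix $p$ and let $f(i,j)$ be the logarithm of the ratio in \eqref{eq:kappa} with real numbers $(i,j)$ in place of $(q_1,q_0)$. The logarithm of the numerator is convex in $(i,j)$, because the numerator is a sum of exponentials of linear functions. The denominator is positive and concave. Hence $f$ is convex, and so is $f-\log\gamma$. The latter is nonpositive at the corner $(q_1,q_0)$ by the choice of $\alpha$. At any other corner, $i=1$ or $j=1$, and \eqref{eq:kbound} gives $\kappa_s(i,j)\le s/2\le\gamma(i,j)$. It follows that $f\le\log\gamma$ on the whole rectangle, for every $p$.

Now I show $\Gamma(i,j)\le\gamma(i,j)$ for integers $i$ and $j$ by induction on $i+j$. If $i=1$ or $j=1$, it suffices to note that $\Gamma(i,j)\le s/2$. This is trivial for $s=2$. For $s=1$ it holds because the difference between a treated and an untreated error is symmetric about zero, and rejection requires it to be positive. If $i,j\ge2$, then $\gamma(i-1,j)=\gamma(i,j-1)=K\gamma(i,j)/8$ and Lemma~\ref{l:delete} completes the induction. The case $(i,j)=(q_1,q_0)$ is the upper bound.
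\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
Both models contain all iid errors with $F\in\mathcal F$. By Lemma~\ref{l:lower}, a level-$\alpha$ test has limiting power at most $\alpha/\kappa_s$. Take $K=1$ under Assumption~\ref{as:iid} and $K=K_0$ under Assumption~\ref{as:het}. By Theorems~\ref{t:iid} and~\ref{t:het}, the test $\min\{1,\alpha/\kappa_s\}1\{x\in A_K\}$ has level $\alpha$, and its limiting power is $\min\{1,\alpha/\kappa_s\}$. This proves (i) and (ii).

The interval \eqref{eq:ci} with the same $K$ is bounded and equivariant, and its coverage is at least $1-\kappa_2$. Conversely, let $C$ be bounded and equivariant with coverage at least $1-\alpha$. The test $1\{0\notin C(x)\}$ has level $\alpha$, and its power $P(-\beta\notin C(Z))$ converges to one as $|\beta|\to\infty$. Hence $\alpha\ge\kappa_2$ by (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:student}]
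Let $u_k$ be the deviation of $x_k$ from its group mean. Suppose $R$ is the range of the treated group. Then
\[
T-G_1+R=\Bigl(\max_{k\le q_1}u_k-2\min_{k\le q_1}u_k\Bigr)+\max_{k>q_1}u_k .
\]
The deviations sum to zero in each group, so the coefficient vectors $(1,-2,0,\dots,0)$ and $(1,0,\dots,0)$ on the right can be centered. After centering, their squared norms are $5-1/q_1$ and $1-1/q_0$. The Cauchy--Schwarz inequality gives
\[
G_1-R\ge T-\sqrt{(6-\omega)W}.
\]
The same bound follows by symmetry if $R$ is the range of the untreated group. If $t>c$, then $T>\sqrt{(6-\omega)W}$ and so $G_1>R$. Applying this to $-x$ shows that $|t|>c$ implies $G_2>R$. Theorem~\ref{t:iid}(ii) now gives the upper bounds. The lower bounds follow from Lemma~\ref{l:lower}, because the $t$ test is location invariant and consistent for every $c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:placebo}]
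Let $\sigma_1,\dots,\sigma_q$ be the standard deviations. The null rejection probability, averaged over all permutations of $(\sigma_1,\dots,\sigma_q)$, equals $\alpha$ because the test is an exact placebo test. No term in this average exceeds $\alpha$, so every term equals $\alpha$. Fix $\tau\in\R$ and define
\[
g(x)=\sum_{\epsilon\in\{-1,1\}^q}\varphi(\tau+\epsilon_1x_1,\dots,\tau+\epsilon_qx_q)-\alpha2^q .
\]
This function is bounded and even in each coordinate, and $\int g(x)\exp(-\sum_kx_k^2/2\sigma_k^2)\,dx=0$ for all positive $\sigma_k$. By uniqueness of Laplace transforms, $g=0$ almost everywhere.

Now let $X$ satisfy \eqref{eq:model} with such normal errors, take $\tau=\theta$, and evaluate $g$ at $X-\theta1_q$. The $2^{q_0}$ sign vectors that change only untreated coordinates leave the law of this vector unchanged. All other terms in the sum are nonnegative, so $2^{q_0}\ev\varphi(X)\le\alpha2^q$. Taking $\tau=\theta+\beta$ and changing only treated coordinates gives $2^{q_1}\ev\varphi(X)\le\alpha2^q$. Under the additional invariance, the negatives of these sign vectors contribute the same amount, which halves both bounds.
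\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:asy}]
The region $A_K$ is invariant to location and scale, and its boundary lies in $\{G_s=KR\}$. On that set, a difference between a treated and an untreated coordinate equals $K$ times a difference between two coordinates from one group. This gives finitely many linear equations, in each of which some coordinate has coefficient $\pm1$. Given $V$, the $Z_k$ are independent and, almost surely, continuously distributed. Each equation therefore holds with probability zero. Part (i) follows from the portmanteau lemma and Theorems~\ref{t:iid} and~\ref{t:het}. Under the alternatives in (ii), $G_s(\hat\theta_n)\to|\beta|$ and $R(\hat\theta_n)\to0$ in probability.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alvarez et~al.(2025)]{alvarezetal2025}
Alvarez, L., B.~Ferman, and K.~W\"uthrich (2025). Inference with few treated units. arXiv:2504.19841.

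\bibitem[Barnard(1945)]{barnard1945}
Barnard, G.~A. (1945). A new test for $2\times2$ tables. \emph{Nature} 156, 177.

\bibitem[Canay et~al.(2017)]{canayetal2017}
Canay, I.~A., J.~P. Romano, and A.~M. Shaikh (2017). Randomization tests under an approximate symmetry assumption. \emph{Econometrica} 85, 1013--1030.

\bibitem[Conley and Taber(2011)]{conleytaber2011}
Conley, T.~G. and C.~R. Taber (2011). Inference with ``difference in differences'' with a small number of policy changes. \emph{Review of Economics and Statistics} 93, 113--125.

\bibitem[Czabarka et~al.(2017)]{czabarkaetal2017}
Czabarka, \'E., L.~A. Sz\'ekely, and S.~Wagner (2017). Inducibility in binary trees and crossings in random tanglegrams. \emph{SIAM Journal on Discrete Mathematics} 31, 1732--1750.

\bibitem[Dharmadhikari and Joag-Dev(1988)]{dharmadhikari1988}
Dharmadhikari, S. and K.~Joag-Dev (1988). \emph{Unimodality, Convexity, and Applications}. Academic Press.

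\bibitem[Donald and Lang(2007)]{donaldlang2007}
Donald, S.~G. and K.~Lang (2007). Inference with difference-in-differences and other panel data. \emph{Review of Economics and Statistics} 89, 221--233.

\bibitem[Ferman and Pinto(2019)]{fermanpinto2019}
Ferman, B. and C.~Pinto (2019). Inference in differences-in-differences with few treated groups and heteroskedasticity. \emph{Review of Economics and Statistics} 101, 452--467.

\bibitem[Fisher(1935)]{fisher1935}
Fisher, R.~A. (1935). \emph{The Design of Experiments}. Oliver and Boyd.

\bibitem[Hagemann(2019)]{hagemann2019}
Hagemann, A. (2019). Placebo inference on treatment effects when the number of clusters is small. \emph{Journal of Econometrics} 213, 190--209. arXiv:1803.02764.

\bibitem[Hagemann(2023)]{hagemann2023}
Hagemann, A. (2023). Permutation inference with a finite number of heterogeneous clusters. arXiv:1907.01049.

\bibitem[Hotelling(1961)]{hotelling1961}
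Hotelling, H. (1961). The behavior of some standard statistical tests under nonstandard conditions. \emph{Proceedings of the Fourth Berkeley Symposium on Mathematical Statistics and Probability} 1, 319--359.

\bibitem[Ibragimov and M\"uller(2016)]{ibragimovmueller2016}
Ibragimov, R. and U.~K. M\"uller (2016). Inference with few heterogeneous clusters. \emph{Review of Economics and Statistics} 98, 83--96.

\bibitem[Motzkin and Straus(1965)]{motzkinstraus1965}
Motzkin, T.~S. and E.~G. Straus (1965). Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canadian Journal of Mathematics} 17, 533--540.

\bibitem[Pippenger and Golumbic(1975)]{pippengergolumbic1975}
Pippenger, N. and M.~C. Golumbic (1975). The inducibility of graphs. \emph{Journal of Combinatorial Theory, Series B} 19, 189--203.

\bibitem[Vovk(2025)]{vovk2025}
Vovk, V. (2025). Inductive randomness predictors. arXiv:2503.02803.

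\end{thebibliography}

\end{document}
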